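\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Counting measures of maximal entropy on one center leaf]{The exact number of measures of maximal entropy for partially hyperbolic diffeomorphisms with compact center leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the ergodic measures of maximal entropy of $C^1$ partially hyperbolic diffeomorphisms whose center leaves form a circle bundle over an Anosov homeomorphism. Suppose that the center orientation is preserved and that there is no periodic $su$-torus. Then either no center leaf is Morse--Smale and the measure is unique, or the number of measures is exactly twice the least number of attracting periodic orbits on a Morse--Smale leaf. When $su$-tori are allowed, a leaf with $k$ attracting orbits gives the sharp bound $6k$. We also prove that a transitive partially hyperbolic diffeomorphism of $\T^3$ has at most three such measures, which answers a question of Crisostomo and Cubas.
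\end{abstract}

\maketitle

\section{Introduction}

An invariant probability measure has maximal entropy if its entropy equals the topological entropy. We write m.m.e.\ for an \emph{ergodic} measure with this property. A transitive Anosov diffeomorphism has exactly one m.m.e. A single neutral direction is enough to destroy uniqueness, and one would like to know which feature of the dynamics then decides the number. We study this problem when the neutral direction integrates to a circle bundle.

\begin{definition}
A $C^1$ diffeomorphism $f$ of a closed connected manifold $M$ is \emph{partially hyperbolic} if there are an invariant continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles and $n\ge1$ such that, at every point and for all unit vectors $v^*\in E^*$,
$$2\|Df^nv^s\|<\min\{1,\|Df^nv^c\|\},\qquad 2\max\{1,\|Df^nv^c\|\}<\|Df^nv^u\|.$$
\end{definition}

The bundles $E^s,E^u$ are tangent to foliations $\mathcal F^s,\mathcal F^u$. The map is \emph{dynamically coherent} if $E^s\oplus E^c$ and $E^c\oplus E^u$ are also tangent to invariant foliations; their intersection is the center foliation. The \emph{accessibility classes} are the smallest nonempty sets saturated by both $\mathcal F^s$ and $\mathcal F^u$, and $f$ is \emph{accessible} if there is only one. We always assume $\dim E^c=1$. An ergodic measure $\mu$ is called \emph{negative}, \emph{positive} or \emph{non-hyperbolic} according to the sign of
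$$\lambda^c(\mu)=\int\log\|Df|_{E^c}\|\,d\mu .$$

For accessible maps in dimension three with compact center leaves, Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures \cite{RHRHTU} showed that there is either a single m.m.e., which is non-hyperbolic, or finitely many, all hyperbolic. Ures, Viana and Yang \cite{UVY} described the latter through finite sets of saddles, and proved that there are exactly two on $3$-nilmanifolds other than $\T^3$. Gan, Tong and Yang \cite{GTY} extended the dichotomy for accessible maps to the $C^1$ setting. On $\T^3$ there can be any even number of hyperbolic m.m.e. Rocha and Tahzibi proposed to control this number by the dynamics on one periodic center leaf.

\begin{theorem}[\cite{RT}]\label{RT}
Let $f$ be a $C^2$ dynamically coherent partially hyperbolic diffeomorphism of $\T^3$ with compact center leaves, and suppose that the return map of some periodic center leaf is Morse--Smale with $k$ sinks. Then $f$ has an invariant torus which is an accessibility class, or $f$ has at most $2(k+\lfloor k/2\rfloor)$ hyperbolic m.m.e. If $k=1$ and there is no such torus, $f$ has exactly two m.m.e., of opposite signs.
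\end{theorem}

Later work has used global hypotheses instead. Tahzibi and Cubas \cite{TC} obtained at most two m.m.e.\ when $M$ has no proper invariant closed $\mathcal F^u$-saturated subset. They mention that an argument of Gan and Shi may give the same conclusion for accessible transitive maps which preserve the center orientation. For transitive maps of $\T^3$ with compact center leaves, Crisostomo and Cubas \cite{CC} proved that at most two m.m.e.\ are non-hyperbolic, and that there are at most three m.m.e.\ if a periodic torus as above carries a hyperbolic one. They asked whether transitivity alone gives the bound three. For random maps of the interval and the circle, related counts of attracting and repelling measures appear in \cite{KV,MS}.

Here we replace the bound of Theorem \ref{RT} by an exact formula, give the sharp bound in the presence of tori, and answer the question of \cite{CC}. The results hold for $C^1$ maps in any dimension.

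\section{Statement of results}

Let $\cS$ be the class of $C^1$ partially hyperbolic diffeomorphisms such that:
\begin{itemize}
\item[H1.] $f$ is dynamically coherent, and the center leaves are the fibers of an oriented topological circle bundle $\pi:M\to B$;
\item[H2.] the induced map $g:B\to B$ is a transitive Anosov homeomorphism;
\item[H3.] $\pi$ maps each leaf of $\mathcal F^s$ (of $\mathcal F^u$) homeomorphically onto a stable (an unstable) leaf of $g$.
\end{itemize}
This class contains all dynamically coherent maps of $\T^3$ with compact center leaves \cite{RHRHTU,HP}. We write $N(f)$ for the number of m.m.e., and $N^-(f)$, $N^+(f)$ for the numbers of negative and positive ones.

An \emph{$su$-torus} is a compact accessibility class meeting each center leaf in a finite set. On $\T^3$ these are the accessibility classes which are tori, and we keep the name in general. The orbit of a periodic $su$-torus $T$ carries exactly one m.m.e.\ $\mu_T$ (Lemma \ref{toral}). We call these measures \emph{toral}.

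A periodic center leaf $C$ is a \emph{Morse--Smale leaf} if its return map has a nonempty finite set of periodic points, each a hyperbolic sink or source. Let $k(C)$ be the number of $f$-orbits of these sinks. If $f$ preserves the center orientation, there are also $k(C)$ orbits of sources.

\begin{definition}
A periodic orbit meeting $C$ is \emph{discordant} if it meets a periodic $su$-torus $T$, and either it consists of sinks and $\lambda^c(\mu_T)\ge0$, or it consists of sources and $\lambda^c(\mu_T)\le0$. The number of discordant orbits is $e(C)$, so $0\le e(C)\le 2k(C)$.
\end{definition}

\begin{theorem}\label{main}
Let $f\in\cS$ preserve the center orientation.
\begin{enumerate}
\item For every Morse--Smale leaf $C$,
$$N(f)\le 2k(C)+2e(C)\le 6k(C).$$
If such a leaf exists, then $N^\pm(f)\le N(f)/2$ and every non-hyperbolic m.m.e.\ is toral.
\item If every m.m.e.\ is hyperbolic, then there is a Morse--Smale leaf $C$ with
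$$e(C)=0\qquad\text{and}\qquad N^-(f)=N^+(f)=k(C).$$
\end{enumerate}
\end{theorem}

So in the hyperbolic case $N(f)$ equals the minimum of $2k(C)+2e(C)$. Without tori the answer is complete. Put $k(f)=\min_C k(C)$, the minimum being over the Morse--Smale leaves.

\begin{corollary}\label{exact}
Let $f\in\cS$ have no periodic $su$-torus, for instance let $f$ be accessible.
\begin{enumerate}
\item If $f$ has no Morse--Smale leaf, it has a unique m.m.e., which is non-hyperbolic.
\item Otherwise all m.m.e.\ are hyperbolic. If $f$ preserves the center orientation, then $N^-(f)=N^+(f)=k(f)$. If $f$ reverses it, then $N(f)=k(f^2)+1$.
\end{enumerate}
\end{corollary}

In particular the bound $2(k+\lfloor k/2\rfloor)$ of Theorem \ref{RT} becomes $2k$. Moreover, whenever there is more than one m.m.e., a Morse--Smale leaf exists, so this is no longer a hypothesis. The inequality in Theorem \ref{main} cannot be improved for any value of its parameters.

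\begin{theorem}\label{sharp}
For all $k\ge1$ and $0\le e\le 2k$ there is a $C^\infty$ map $f\in\cS$ of $\T^3$ which has a Morse--Smale leaf with $k(C)=k$ and $e(C)=e$, and has exactly $2k+2e$ m.m.e., all hyperbolic. For $e=0$ it can be taken accessible. There is also a map with $k(C)=1$ having both hyperbolic and non-hyperbolic m.m.e.
\end{theorem}

The last assertion answers Question 2 of \cite{RT}. The next theorem needs no assumption on periodic leaves.

\begin{theorem}\label{trans}
Let $f\in\cS$.
\begin{enumerate}
\item If every point is nonwandering and there is no periodic $su$-torus, then $f$ has either one non-hyperbolic m.m.e.\ and no other, or exactly two m.m.e., of opposite signs.
\item If $f$ is transitive, then $N(f)\le3$. If it also preserves the center orientation, then $N(f)\le2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{T3}
Every transitive $C^1$ partially hyperbolic diffeomorphism of $\T^3$ has at most three m.m.e.
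\end{corollary}

The transitive Kan-type example of \cite[Theorem 2.6]{RT} has three.

\begin{addendum}
The proofs of Theorems \ref{main} and \ref{trans} and of Corollary \ref{exact} count the ergodic lifts of the m.m.e.\ $\eta$ of $g$. They use only that $\eta$ is mixing, is fully supported and has local product structure, so they apply to the lifts of any such measure. For example, without periodic $su$-tori, the number of ergodic equilibrium states of $\varphi\circ\pi$ is the same for all H\"older potentials $\varphi$ on $B$.
\end{addendum}

The proof of Theorem \ref{main} starts from the fact that the m.m.e.\ are cyclically ordered along the center leaves. The order shows exactly how two supports can meet (Proposition \ref{meet}), and this gives the upper bound. For the equality we close up a typical orbit of center leaves, and find a periodic leaf whose return map reproduces the whole order.

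One case is left open. If a toral measure is non-hyperbolic, we obtain upper bounds but no formula.

\begin{question}
Can $N(f)$ be computed from periodic data when some periodic $su$-torus has zero center exponent?
\end{question}

\section{Quotient dynamics and conditional measures}

In this section $f\in\cS$ preserves the center orientation. Each statement has a symmetric version, obtained by replacing $f$ with $f^{-1}$.

We use the following classical facts about $g$ \cite{AH,Ru}. As $B$ is connected, $g$ is mixing. Its stable and unstable leaves $W^s(x),W^u(x)$ are dense, and any two points are joined by a finite chain of such leaves. It has Markov partitions of small diameter and satisfies the closing lemma. Its unique m.m.e.\ $\eta$ is mixing and fully supported, and has local product structure. This means that $B$ is covered by open \emph{boxes} $Q\cong Q^u\times Q^s$, made of local stable and unstable leaves, on which $\eta$ is equivalent to a product $\eta^u\times\eta^s$ of fully supported measures. The sets $\{\alpha\}\times Q^s$ are the \emph{stable plaques} of $Q$.

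Write $C_x=\pi^{-1}(x)$, and $K_x=K\cap C_x$ for $K\subset M$. For $y\in W^*(x)$, $*=s,u$, sliding along $\mathcal F^*$ defines the holonomy $h^*_{xy}:C_x\to C_y$. Holonomies are orientation-preserving homeomorphisms and commute with $f$. Local holonomies depend continuously on $(x,y)$.

Circle fibers carry no entropy, so $h_\mu(f)=h_{\pi_*\mu}(g)$ for every invariant $\mu$ \cite{LW}. Hence the m.m.e.\ of $f$ form the nonempty set $\cE$ of ergodic measures projecting to $\eta$. For $\mu\in\cE$ let $\mu_x$ be the conditional measure on $C_x$. Let $\cB(\mu)$ and $\cB^-(\mu)$ be the sets of points whose forward, respectively backward, empirical measures converge to $\mu$. The first set is $s$-saturated and the second is $u$-saturated.

The following lemma goes back to Furstenberg \cite{Fu}; see also \cite[Section 3]{CP}.

\begin{lemma}\label{order}
One of the following holds.
\begin{enumerate}
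\item[(a)] $\cE$ has one element, and its conditional measures have no atoms.
\item[(b)] There is $m\ge1$ such that the conditional measures of every $\mu\in\cE$ are equidistributed on $m$ points. Moreover $\cE$ has a cyclic order such that the atoms of any finitely many elements appear on almost every leaf in this order, repeated $m$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $z\mapsto\mu_{\pi z}(\{z\})$ is invariant. So $\mu_x$ is almost surely non-atomic, or almost surely equidistributed on a fixed number of points.

Suppose that $\mu$ is non-atomic and $\mu'\ne\mu$. If $\mu'$ is atomic, consider the $\mu_{\pi z}$-mass of the arc from the last atom of $\mu'_{\pi z}$ before $z$ to $z$. This is an invariant function of $z$ which is not $\mu$-almost everywhere constant, a contradiction. If $\mu'$ is non-atomic, put $\rho=(\mu+\mu')/2$, and let $R_\theta$ move each point forward along its leaf by $\rho_x$-mass $\theta$. Modulo $\rho$-null sets, the $R_\theta$ form a circle action which preserves $\rho$ and commutes with $f$. So they permute $\{\mu,\mu'\}$, and $R_\theta=R_{\theta/2}^2$ fixes $\mu$. Invariance under all rational $\theta$ gives $\mu_x=\rho_x$, again a contradiction.

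Finally, distinct atomic measures $\mu_1,\dots,\mu_n$ have disjoint atoms on almost every leaf. The map sending each of these atoms to the next one commutes with $f$, so it permutes the $\mu_i$. It is a cycle on each leaf, so it permutes the $\mu_i$ cyclically. This gives (b).
\end{proof}

\subsection{Invariance principle and $su$-tori}

We call $\mu\in\cE$ an \emph{$s$-state} if $(h^s_{xy})_*\mu_x=\mu_y$ for all $x,y$ in a set of full measure with $y\in W^s(x)$. We then extend the disintegration, by this identity, to a union of stable leaves of full measure. We define $u$-states in the same way, and an \emph{$su$-state} is both.

The next proposition is the invariance principle of Ledrappier \cite{Le} and Avila and Viana \cite{AV}; see also \cite{GTY}. As $f$ is only $C^1$, we include a proof. It follows the one-dimensional method of Malicet \cite{Ma}.

\begin{proposition}\label{IP}
If $\mu\in\cE$ and $\lambda^c(\mu)\ge0$, then $\mu$ is an $s$-state. If $\lambda^c(\mu)\le0$, it is a $u$-state. An $su$-state has a continuous disintegration, defined on all of $B$ and invariant under $f$ and all holonomies.
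\end{proposition}

For $su$-states we always use the continuous disintegration. We first recall why holonomies are H\"older. The length of a center arc $J$ is denoted by $|J|$.

\begin{lemma}\label{holder}
There are $c,\gamma>0$ such that $|h^s_{xy}J|\ge c|J|^\gamma$ for every short arc $J\subset C_x$ and every $y$ in a small local stable leaf of $x$.
\end{lemma}

\begin{proof}
Replacing $f$ by a power, we may assume that $2\|Df|_{E^s_z}\|<\min\{1,\|Df|_{E^c_{z'}}\|\}$ whenever $d(z,z')\le12s$, for some $s>0$. Let $L\ge\|Df^{\pm1}\|$. Take $s$ so small that the endpoints of a center arc of length at most $10Ls$ are at distance at least half that length.

Let $|J|\le s$, and suppose that the endpoints of $J$ are joined to those of $J'=h^s_{xy}J$ by stable paths of length at most $s$. Let $s_n$ be the larger of the lengths of the $n$-th iterates of these paths. As long as $|f^nJ|\le10s_n$, the ratio $|f^nJ|/s_n$ at least doubles at the next step. So the first $n$ with $|f^nJ|>10s_n$ satisfies $2^n\le20s/|J|$ and $|f^nJ|\le10Ls$. For this $n$,
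$$|f^nJ'|\ge\tfrac12|f^nJ|-2s_n\ge\tfrac14|f^nJ|.$$
Thus $|J'|\ge\frac14L^{-2n}|J|$, and we can take $\gamma=1+2\log_2L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{IP}]
Let $\lambda^c(\mu)\ge0$. Take a Markov partition of small diameter. Its boundary is $\eta$-null, as $\eta$ is ergodic and fully supported. Let $\xi$ be the partition into local stable leaves of the rectangles, and fix one unstable plaque in each rectangle. Let $x^*$ be the point of $\xi(x)$ on that plaque, and put $z^*=h^s_{xx^*}(z)$ for $z\in C_x$. By the Markov property, $z\mapsto z^*$ semiconjugates $f$ to a skew product $F(\omega,t)=(\sigma\omega,F_\omega t)$, where $\omega=x^*$, $t\in C_\omega$ and each $F_\omega$ is a homeomorphism. The image $\mu^*$ of $\mu$ is ergodic. Its conditional measure $\mu^*_{x^*}$ is the conditional expectation, given $\xi$, of $m_x=(h^s_{xx^*})_*\mu_x$.

For $r>0$ put
$$\varphi_r(\omega,t)=\sup_J\ \log\frac{\mu^*_{\sigma\omega}(F_\omega J)}{\mu^*_\omega(J)},$$
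the supremum being over open arcs $J\ni t$ with $|J|<r$. The one-dimensional maximal inequality gives $\mu^*\{\varphi_r>a\}\le \mathrm{const}\cdot e^{-a}$, so the positive part of $\varphi_r$ is integrable. As $r\downarrow0$, $\varphi_r$ decreases to $\log D$, where $D$ is the density with respect to $\mu^*_\omega$ of the absolutely continuous part of $(F_\omega^{-1})_*\mu^*_{\sigma\omega}$. By Jensen's inequality $\int\log D\,d\mu^*\le0$, with equality only if $(F_\omega)_*\mu^*_\omega=\mu^*_{\sigma\omega}$ almost everywhere.

Suppose that the inequality is strict, and fix $r,h>0$ with $\int\varphi_r\,d\mu^*<-h$. Take $0<\epsilon<h/\gamma$. For a typical $z$, let $J_n$ be the open center arc of radius $e^{-\epsilon n}$ about $f^nz$. Since $\lambda^c(\mu)\ge0$, Birkhoff's theorem gives $\log\|Df^{-j}|_{E^c(f^nz)}\|\le o(n)$, uniformly in $0\le j\le n$. The function $\log\|Df^{-1}|_{E^c}\|$ oscillates by less than $\epsilon/4$ on short arcs. So, for large $n$, induction on $j$ gives $|f^{-j}J_n|\le e^{-\epsilon n/2}$ for $0\le j\le n$. The arcs $(f^{-j}J_n)^*$ are then shorter than $r$. Writing $\omega=(\pi z)^*$, we get for all large $n$
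$$\mu^*_{\sigma^n\omega}(J_n^*)\le\exp\sum_{j<n}\varphi_r(F^jz^*)\le e^{-hn}.$$
By Lemma \ref{holder}, $J_n^*$ contains the arc of radius $\delta_n=ce^{-\gamma\epsilon n}$ about $F^nz^*$. Cutting the fibers into arcs shorter than $\delta_n$, we see that the points whose $\delta_n$-arc has conditional mass at most $e^{-hn}$ form a set of measure $O(e^{-hn}/\delta_n)$. This tends to $0$, which contradicts the invariance of $\mu^*$.

Hence $(F_\omega)_*\mu^*_\omega=\mu^*_{\sigma\omega}$. It follows that the conditional expectation of $m_x$ given $g^n\xi$ is $\mu^*_{x^*}$ for every $n\ge0$. The partitions $g^n\xi$ increase to the partition into points, so $m_x=\mu^*_{x^*}$ by the martingale theorem. Two typical points of a stable leaf have iterates in a common element of $\xi$. Therefore $\mu$ is an $s$-state. The second assertion is symmetric.

Let $\mu$ be an $su$-state. In a box, choose a stable plaque on which the $s$-invariant and $u$-invariant disintegrations agree almost everywhere. Transport the $s$-invariant one from this plaque along unstable plaques. This gives a continuous disintegration on the box, invariant under local unstable holonomies. Symmetrically, there is one invariant under local stable holonomies. As $\eta$ has full support, a continuous disintegration is unique. So these local families agree and are $f$-invariant, and the last assertion follows.
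\end{proof}

\begin{lemma}\label{finite}
Let $K$ be compact, invariant and $u$-saturated, with $K_x$ finite for almost every $x$. Then every $\mu\in\cE$ with $\mu(K)=1$ is a $u$-state.
\end{lemma}

\begin{proof}
Equidistribution on the sets $K_x$ defines an invariant measure $\rho$ projecting to $\eta$, and $\mu\ll\rho$. The restriction of $\rho$ to $\cB^-(\mu)$ is invariant, hence is a positive multiple of $\mu$. So $\mu_x$ is equidistributed on $K_x\cap\cB^-(\mu)$. Both $K$ and $\cB^-(\mu)$ are $u$-saturated.
\end{proof}

\begin{lemma}\label{toral}
Let $P\subset M$ be invariant under $f$ and all holonomies, with $P_x$ finite and nonempty for some $x$. Then $P$ is a finite union of periodic $su$-tori. The orbit of a periodic $su$-torus $T$ carries exactly one element $\mu_T$ of $\cE$, and is its support. The measures $\mu_T$ are exactly the atomic $su$-states in $\cE$.
\end{lemma}

\begin{proof}
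Over a box, $P$ is a finite disjoint union of graphs of continuous sections $h^uh^s(z)$. So $P$ is a finite covering of $B$. Its components are accessibility classes, and $f$ permutes them.

The atoms of the continuous disintegration of an atomic $su$-state form such a set $P$. By ergodicity $P$ is the orbit of one torus $T$, so the measure is the lift $\mu_T$ of $\eta$ equidistributed on that orbit. Conversely, the orbit of any periodic $su$-torus carries an element of $\cE$. Every such element is an atomic $su$-state, by Lemma \ref{finite} for $f$ and $f^{-1}$.
\end{proof}

In particular, distinct toral measures have disjoint supports, and an atomic element of $\cE$ which is not toral is hyperbolic.

\subsection{Twin measures}

The construction below is from \cite{RHRHTU}. We need the additional fact that the twins of a measure are its neighbors in the cyclic order.

\begin{lemma}\label{twin}
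Let $\mu\in\cE$ be negative. Then case (b) of Lemma \ref{order} holds, and $\mu$ has an immediate predecessor $\mu^l$ and an immediate successor $\mu^r$, possibly equal. Both have exponent $\lambda^c\ge0$. Almost every $z$ lies in an open center arc $I(z)\subset\cB(\mu)$ which runs from an atom of $\mu^l$ to the next atom of $\mu^r$. On compact subarcs of $I(z)$, $\frac1n\log\|Df^n|_{E^c}\|\to\lambda^c(\mu)$ uniformly.
\end{lemma}

\begin{proof}
For typical $z$, let $I(z)$ be the union of the open center arcs $J\ni z$ with $|f^nJ|\to0$. Such arcs exist, because $\lambda^c(\mu)<0$ and $\log\|Df|_{E^c}\|$ is uniformly continuous. The set $I(z)$ is not the whole leaf, since the lengths of the leaves are bounded below. The iterates of its compact subarcs shrink to points. This gives $I(z)\subset\cB(\mu)$ and the uniform limit.

The two endpoints of $I(z)$ define measurable maps which commute with $f$ and preserve each leaf. They send $\mu$ to elements $\mu^l,\mu^r$ of $\cE$. Neither is negative, since a shrinking arc about an endpoint would extend $I(z)$. So they differ from $\mu$, and (b) holds. The atoms of any other $\mu'\in\cE$ lie almost surely in $\cB(\mu')$, hence outside $I(z)$. So $\mu^l$ and $\mu^r$ are the neighbors of $\mu$.
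\end{proof}

\subsection{Supports of maximal entropy measures}

Let $\mu$ be negative. By Proposition \ref{IP}, $\mu$ is a $u$-state and $\mu^l,\mu^r$ are $s$-states. For $y$ in a union of stable leaves of full measure, let $O_y(\mu)$ be the union of the open arcs running from an atom of $\mu^l_y$ to the next atom of $\mu^r_y$. This family is invariant under stable holonomies. Basins are $s$-saturated, so after discarding a null set of stable leaves we have
\begin{equation}\label{basins}
O_y(\mu)\subset\cB(\mu),\qquad \supp\mu^l_y\subset\cB(\mu^l),\qquad \supp\mu^r_y\subset\cB(\mu^r)
\end{equation}
for \emph{every} $y$ on the remaining leaves.

\begin{lemma}\label{support}
If $\mu$ is negative, then $\supp\mu$ is $u$-saturated. For $\eta^u$-almost every stable plaque $L$ of a box $Q$ and every $y\in L$, we have $(\supp\mu)_y\subset\overline{O_y(\mu)}$.
\end{lemma}

\begin{proof}
Unstable holonomies identify $\pi^{-1}Q$ with $Q^u\times\pi^{-1}L$. For almost every $L$, the measure $\mu$ is equivalent in these coordinates to $\eta^u\times\mu_L$, where $\mu_L=\int_L\mu_y\,d\eta^s(y)$. So its support is $Q^u\times\supp\mu_L$. For almost every $L$, the measure $\mu_L$ is carried by $\bigcup_{y\in L}\overline{O_y(\mu)}$. This set is closed in $\pi^{-1}L$, by invariance under stable holonomies.
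\end{proof}

For accessible maps, negative m.m.e.\ have disjoint supports \cite{UVY}. In general they can meet, but only in the following way.

\begin{proposition}\label{meet}
Let $\mu\ne\mu'$ be negative and $z\in\supp\mu\cap\supp\mu'$. Then $z$ lies in the support of a toral measure $\tau$ which is a neighbor of both, and $\lambda^c(\tau)\ge0$. Consequently no point lies in the supports of three negative elements of $\cE$.
\end{proposition}

\begin{proof}
The set $K=\supp\mu\cap\supp\mu'$ is compact, invariant and $u$-saturated. By \eqref{basins}, the open sets $O_y(\mu)$ and $O_y(\mu')$ are disjoint. So Lemma \ref{support} gives
$$K_y\subset\partial O_y(\mu)\cap\partial O_y(\mu')$$
for every $y$ in almost every stable plaque $L$ of a box. In particular $K_y$ is finite on a set of positive measure, hence almost everywhere.

Fix such a plaque $L$. Unstable leaves of $g$ are dense, so $\mathcal F^u(z)$ contains a point $w\in K_y$ with $y\in L$. This point is an atom of $\tau_y$ for a neighbor $\tau$ of $\mu$, and of $\tau'_y$ for a neighbor $\tau'$ of $\mu'$. By \eqref{basins}, $w\in\cB(\tau)\cap\cB(\tau')$. Thus $\tau=\tau'$. Also $\tau(K)=1$, since the orbit of $w$ stays in $K$. By Lemma \ref{finite}, $\tau$ is a $u$-state. It is an $s$-state because $\lambda^c(\tau)\ge0$, so it is toral. Its disintegration is then the continuous one, which gives $w\in\supp\tau$, and hence $z\in\supp\tau$.

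A point lies in the support of at most one toral measure, and that measure has at most two neighbors. This proves the last assertion.
\end{proof}

\section{Proof of results}

\subsection{Proof of Theorem \ref{main}: the upper bound}

Let $C=C_p$ be a Morse--Smale leaf. The following lemma develops an argument from \cite{RT}.

\begin{lemma}\label{sink}
If $\mu\in\cE$ is negative and not toral, then $\supp\mu$ contains a sink of $C$.
\end{lemma}

\begin{proof}
Suppose that $K=\supp\mu$ contains no sink of $C$. The set $K_p$ is nonempty, closed and invariant under the return map, so it consists of sources. Let $y\in W^s(p)$ and $w\in K_y$. The orbit of $h^s_{yp}w$ under the return map converges to a periodic orbit contained in $K$, hence to an orbit of sources. So $h^s_{yp}w$ belongs to that orbit. Therefore $K_y\subset h^s_{py}K_p$.

If also $y\in W^u(p)$, then $K_y=h^u_{py}K_p$ has the same cardinality as $K_p$, and the inclusion is an equality. Such points $y$ are dense in the leaf $W^s(p)$, and $K$ is closed. So $K_y=h^s_{py}K_p$ for all $y\in W^s(p)$.

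Now let $x,x'$ lie in one local stable leaf. Choose $y_n\in W^s(p)\cap W^u_{loc}(x)$ tending to $x$, and let $y_n'$ be the point of $W^s_{loc}(y_n)\cap W^u_{loc}(x')$. Then
$$K_{x'}=h^u_{y_n'x'}\,h^s_{y_ny_n'}\,h^u_{xy_n}K_x .$$
Letting $n\to\infty$ gives $K_{x'}=h^s_{xx'}K_x$. So $K$ is invariant under all holonomies, and $\mu$ is toral by Lemma \ref{toral}. This is a contradiction.
\end{proof}

If $\lambda^c(\mu)=0$, then $\mu$ is an $su$-state and $\mu_p$ is invariant under the return map of $C$. So $\mu_p$ is atomic. By holonomy invariance every $\mu_x$ is atomic, and $\mu$ is toral.

Assign to each $\mu\in\cE$ a periodic orbit which meets $C$ and lies in $\supp\mu$, as follows. If $\mu$ is toral, take any such orbit. Otherwise take an orbit of sinks if $\mu$ is negative, and an orbit of sources if $\mu$ is positive. This is possible by Lemma \ref{sink} and its symmetric version.

Consider an orbit of sinks. If it is not discordant, every measure assigned to it is negative, and Proposition \ref{meet} shows that there is at most one. If it is discordant, at most one toral measure and at most two others are assigned to it. The same holds for orbits of sources. Hence
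$$N(f)\le\big(2k(C)-e(C)\big)+3e(C)=2k(C)+2e(C).$$
Finally, $\mu\mapsto\mu^r$ maps the negative measures injectively to the others. So $N^-(f)\le N(f)/2$, and likewise $N^+(f)\le N(f)/2$. This proves (1).

\subsection{Proof of Theorem \ref{main}: a leaf realizing the bound}

Assume that every element of $\cE$ is hyperbolic. We first show that $\cE$ is finite. If not, fix $\mu_0\in\cE$. The other elements are linearly ordered, so they contain a strictly monotone sequence $(\mu_n)$. For an atom $z$ of $\mu_0$, let $b_n(z)$ be the first atom of $\mu_n$ after $z$. The points $b_n(z)$ converge strictly monotonically to a point $b(z)$, and $b$ commutes with $f$. So $b_*\mu_0\in\cE$, and its atoms are accumulated by atoms of the $\mu_n$. This contradicts Lemma \ref{twin} or its symmetric version.

By Lemma \ref{twin} the signs alternate, so $N^-(f)=N^+(f)=d$ for some $d\ge1$. We now close up a recurrent orbit, in the spirit of Katok \cite{Ka}, keeping control of the whole leaf.

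Fix $\chi>0$ with $|\lambda^c|>2\chi$ on $\cE$, and fix a negative $\mu\in\cE$. Label the atoms of all elements of $\cE$ on $C_x$ measurably and in cyclic order as $z_i(x)$, $i\in\mathbb Z/2dm$, with $z_0(x)$ an atom of $\mu$. The next atom of $\mu$ is $z_{2d}(x)$. For even $i$ the arc $I(z_i)$ of Lemma \ref{twin} is $(z_{i-1},z_{i+1})$. For odd $i$ the same is true for $f^{-1}$.

Trivialize the bundle over an open set. Choose a point $(x_0,(t_i))$, with the $t_i$ distinct, in the support of the distribution of $(x,(z_i(x)))$. Let $\delta>0$ be such that the $t_i$ are more than $10\delta$ apart, and put
$$J_i=[t_{i-1}+2\delta,\ t_{i+1}-2\delta],\qquad J_i'=[t_{i-1}+3\delta,\ t_{i+1}-3\delta].$$
The arcs $J_i'$ cover the circle. Let $U$ be a small neighborhood of $x_0$, to be specified below. By Lemma \ref{twin} there are $n_0$ and a set $\Lambda\subset U$ of positive measure such that, for $x\in\Lambda$ and $n\ge n_0$, each $z_i(x)$ is within $\delta$ of $t_i$ and
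\begin{equation}\label{contract}
\begin{aligned}
\|Df^{n}|_{E^c}\|&\le e^{-2\chi n}&&\text{on }\{x\}\times J_i,\ i\text{ even},\\
\|Df^{-n}|_{E^c}\|&\le e^{-2\chi n}&&\text{on }\{x\}\times J_i,\ i\text{ odd}.
\end{aligned}
\end{equation}
The sets $z_0(\Lambda)$ and $z_{2d}(\Lambda)$ have positive $\mu$-measure. By ergodicity there are arbitrarily large $n$ and typical points $x\in\Lambda\cap g^{-n}\Lambda$ with $f^nz_0(x)=z_{2d}(g^nx)$. As $f$ preserves the order,
\begin{equation}\label{shift}
f^nz_i(x)=z_{i+2d}(g^nx)\quad\text{for all }i.
\end{equation}

The closing lemma gives a point $p=g^np$ such that $g^jp$ is close to $g^jx$ for $0\le j\le n$. Let $y$ be the point of $W^s_{loc}(x)\cap W^u_{loc}(p)$, and put
$$H_j=h^u_{g^jy,\,g^jp}\circ h^s_{g^jx,\,g^jy}:C_{g^jx}\to C_{g^jp},\qquad0\le j\le n.$$
These are compositions of local holonomies, and $f\circ H_j=H_{j+1}\circ f$. We choose $U$ so small that, whatever $n$ is, $H_0$ and $H_n$ change the circle coordinate by less than $\delta$, and every $H_j$ changes the value of $\log\|Df|_{E^c}\|$ by less than $\chi$.

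Let $R=f^n|_{C_p}=H_n\circ f^n\circ H_0^{-1}$, and let $i$ be even. Since $H_0^{-1}J_i'\subset J_i$, \eqref{contract} gives $\|DR\|\le e^{-\chi n}$ on $J_i'$. For large $n$, \eqref{contract} and \eqref{shift} show that $R(J_i')$ lies within $3\delta$ of $t_{i+2d}$, hence in $J'_{i+2d}$. So $R^m$ is a contraction of $J_i'$. This arc therefore contains exactly one periodic point, a hyperbolic sink. The same argument for $R^{-1}$ shows that each $J_i'$ with $i$ odd contains exactly one periodic point, a hyperbolic source. Thus $C_p$ is a Morse--Smale leaf. Its $dm$ sinks form $d$ orbits under $R$, so $k(C_p)\le d$.

Let $T$ be a periodic $su$-torus with $\mu_T$ negative. There are finitely many such tori and $x$ is typical, so $T_x$ consists of points $z_i(x)$ with $i$ even. Then $T_p=H_0(T_x)$ lies in the arcs $J_i'$ with $i$ even, and so consists of sinks. Similarly, tori with positive exponent meet $C_p$ in sources. Hence $e(C_p)=0$. Part (1) now gives $2d\le2k(C_p)$, so $k(C_p)=d$. \qed

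\subsection{Proof of Corollary \ref{exact}}

Suppose first that $f$ preserves the center orientation. A non-hyperbolic m.m.e.\ is an $su$-state which is not toral, so it is non-atomic. If one exists, it is the only m.m.e.\ by Lemma \ref{order}, and there is no Morse--Smale leaf by Theorem \ref{main}(1). Otherwise Theorem \ref{main} applies, with $e(C)=0$ for every $C$, and gives the formula.

If $f$ reverses the orientation, apply this to $f^2$, which has the same Morse--Smale leaves and periodic $su$-tori. The m.m.e.\ of $f$ correspond to the orbits of the involution $f_*$ on the m.m.e.\ of $f^2$. In case (2), identify the latter with $\mathbb Z/2d$, where $d=k(f^2)$. The involution reverses the cyclic order and preserves signs, so it has the form $i\mapsto2a-i$. It has two fixed points, and hence $d+1$ orbits. \qed

\subsection{Proof of Theorem \ref{trans} and Corollary \ref{T3}}

If every point is nonwandering, then recurrent points are dense, both for $f$ and for $f^2$. In the next two lemmas we assume this, and we assume that $f$ preserves the center orientation. The first is a leafwise form of an argument of Brin \cite{Br}.

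\begin{lemma}\label{brin}
If $G$ is open, invariant and $u$-saturated, then the family of closed sets $\overline{G_x}$ is invariant under $f$ and all holonomies.
\end{lemma}

\begin{proof}
It suffices to show that $h^s_{xy}G_x\subset\overline{G_y}$ for $y\in W^s_{loc}(x)$. Otherwise there are $z\in G_x$ and an open arc $J\subset C_y$ about $h^s_{xy}z$ which is disjoint from $G$. The stable leaf of every point $z'$ near $z$ meets the $u$-saturation of $J$, at a point $w\notin G$. Take $z'\in G$ recurrent. The forward orbit of $w$ accumulates on $z'$, so it enters $G$. This contradicts the invariance of $G$.
\end{proof}

\begin{lemma}\label{adjacent}
If $f$ has a toral measure, then two non-toral elements of $\cE$ are never neighbors.
\end{lemma}

\begin{proof}
Suppose they are. Both are hyperbolic, so they have opposite signs. Reversing the orientation of the fibers if necessary, we may write them as $\mu$ and $\mu^r$, with $\mu$ negative. Let $P$ be the support of a toral measure. For $z\notin P$, let $z^+$ be the first point of $P$ after $z$ on its leaf, and put
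$$V=\{z\notin P:\ [z,z^+)\cap\supp\mu=\emptyset\},\qquad G=\operatorname{int}V.$$
Both sets are invariant and $u$-saturated.

Let $L$ be a plaque as in Lemma \ref{support}, and let $y\in L$. Each component $(b,b')$ of $C_y\setminus P$ contains one atom $r$ of $\mu^r_y$. The arc $(r,b')$ is disjoint from $\overline{O_y(\mu)}$, so it lies in $V$. These arcs, for $y\in L$, saturated by unstable plaques, form an open subset of $V$. Hence $(r,b')\subset G$. For typical $y$, the arc $(b,r)$ contains an atom $a\in\supp\mu$ of $\mu_y$, and $(b,a]$ is disjoint from $V$. So the infimum of $\overline{G_y}\cap(b,b')$ lies in $[a,r]$.

Let $P'$ be the set of these infima, over all leaves and all components for which the intersection is nonempty. By Lemmas \ref{brin} and \ref{toral}, $P'$ is a finite union of periodic $su$-tori. So a toral measure has an atom in $[a,r]$ for a set of $y$ of positive measure. This is impossible, since $\mu$ and $\mu^r$ are neighbors and are not toral.
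\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
(1) By Corollary \ref{exact} it is enough to show that $f^2$ has at most one negative m.m.e. Suppose that it has two. By Proposition \ref{meet} their supports $K,K'$ are disjoint. Both are $u$-saturated and meet every leaf.

Let $V$ be the union of the components of the sets $C_x\setminus(K\cup K')$ which start in $K$ and end in $K'$. (Similar arguments appear for quasiperiodically forced circle maps in \cite{BCJL}.) Each leaf contains at least one such arc, and only finitely many, since $d(K,K')>0$. It also contains an arc running from $K'$ to $K$. The set $G=\operatorname{int}V$ is $f^2$-invariant and $u$-saturated.

The maps $x\mapsto K_x$ and $x\mapsto K'_x$ are upper semicontinuous, so by Baire's theorem they have a common point of continuity $x$. The arcs of $V_x$ persist on nearby leaves, so $G_x=V_x$. Therefore $\overline{G_x}$ has a finite nonempty boundary in $C_x$. By Lemmas \ref{brin} and \ref{toral}, the boundaries of the sets $\overline{G_y}$ form periodic $su$-tori, a contradiction.

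(2) By (1) we may assume that there is a periodic $su$-torus. Let $h=f$ if $f$ preserves the center orientation, and $h=f^2$ otherwise. The supports of $t$ toral measures of $h$, taken in cyclic order, cut $M$ into $t$ disjoint nonempty open $h$-invariant sets $U_i$. Here $U_i$ is the union of the center arcs running from the $i$-th support to the next. An orbit of $h$ meets at most one $U_i$, and $f$ has a dense orbit. So $t\le2$, and $t=1$ if $h=f$.

Now take all the toral measures of $h$. Each $U_i$ carries at most one m.m.e.\ of $h$. Indeed, if it carried two, they would be hyperbolic, and the successor of the first would also be carried by $U_i$. This contradicts Lemma \ref{adjacent}.

If $t=1$, then $N(f)\le N(h)\le2$. If $t=2$, then $f$ permutes $U_1$ and $U_2$, and by transitivity it exchanges them. So $U_1\cup U_2$ carries at most one m.m.e.\ of $f$, and $N(f)\le3$.
\end{proof}

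\begin{proof}[Proof of Corollary \ref{T3}]
Hammerlindl and Potrie \cite{HP} proved that a partially hyperbolic diffeomorphism of $\T^3$ with no attracting or repelling periodic $2$-torus is dynamically coherent and leaf conjugate to its linear part $A$. This applies to every transitive $f$. If $A$ is hyperbolic, then $f$ has a unique m.m.e.; see \cite{U}, and \cite{HP} for pointwise partial hyperbolicity. Otherwise the center leaves are circles and $f\in\cS$, so Theorem \ref{trans} applies.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}: examples}

The examples are variations on the Kan-type maps used in \cite{RT}. On $\mathbb R/\mathbb Z$ consider the vector field $Y(t)=-\sin(2\pi kt)$, with zeros $t_j=j/2k$. Choose a set $Z$ of $e$ zeros, and $0<\delta<1/4k$. Let $X$ be a smooth vector field which equals $Y$ outside the intervals $(t_j-\delta,t_j+\delta)$, $t_j\in Z$, and which satisfies $X(t_j)=0$ and $X'(t_j)=-Y'(t_j)$ for $t_j\in Z$.

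Let $A$ be a hyperbolic automorphism of $\T^2$. Let $\phi:\T^2\to[0,1]$ be smooth, with $\phi(0)=1$ and mean value $a$. Define
$$f(x,t)=(Ax,\Phi_x(t)),$$
where $\Phi_x$ is the time-$\epsilon$ map of $\phi(x)Y+(1-\phi(x))X$. For small $\epsilon>0$ we have $f\in\cS$, and the leaf $C$ over $0$ is Morse--Smale with $k(C)=k$. A periodic $su$-torus meets $C$ in periodic points, so the periodic $su$-tori are exactly the $T_j=\T^2\times\{t_j\}$. Their exponents are
$$\lambda^c(\mu_{T_j})=\begin{cases}\epsilon Y'(t_j),&t_j\notin Z,\\ \epsilon(2a-1)Y'(t_j),&t_j\in Z.\end{cases}$$

Take $a<1/2$. Then $e(C)=e$. By Theorem \ref{main}(1) there are at most $2k+2e$ m.m.e., all hyperbolic. Let $t_j\in Z$ be a sink of $Y$. The set $D=\T^2\times[t_j-\delta,t_j+\delta]$ satisfies $f(D)\subset D$, and $\mu_{T_j}$ is positive. Apply Lemma \ref{twin} to $f^{-1}$ and $\mu_{T_j}$. Points of the arcs $I(z)$ converge to $T_j$ in the past, so these arcs lie in $D$. Their endpoints define two further m.m.e.\ carried by $D$, one on each side of $T_j$. Sources in $Z$ are treated symmetrically. Together with the $2k$ toral measures, this gives $2k+2e$ m.m.e.

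For $e=0$ the map is a product. Its $C^1$-small perturbations remain in $\cS$, keep a Morse--Smale leaf with $k$ attracting orbits, and have $2k$ basic sets conjugate to $A$. So they have $2k$ m.m.e., all hyperbolic. Some of them are smooth and accessible, by the density of accessibility for one-dimensional center \cite{BHHTU}.

Finally take $k=1$, let $Z$ be a single point, and let $a=1/2$. Then one toral measure is hyperbolic and the other is not. \qed

\begin{remark}
For $k=1$, $e=2$ and $a<1/2$ there are three negative and three positive m.m.e., and no others. By Lemma \ref{sink}, the two negative measures in $D$ both have $T_j$ in their supports. So Proposition 2.5 of \cite{RT} (at most two m.m.e.\ of each sign) and the disjointness statement in its Proposition 3.3 require the absence of periodic $su$-tori. Proposition \ref{meet} describes what happens in general.
\end{remark}

\end{document}
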